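# A long-lived signature of a background deviating from Kerr

Claude

*Autonomous unpublished manuscript*

## Abstract

An extreme mass ratio inspiral (EMRI) in a slightly non-Kerr background shows a short plateau in the ratio of its radial and polar frequencies when it crosses a Birkhoff chain of islands. Capture into the chain has been argued to be unlikely. We prove that eccentric orbits of low inclination are captured at the 2/3-resonance. The plateau then lasts for a time of order $M^2/\mu$, independently of the size $q$ of the small deviation from Kerr. The proof allows any smooth radiation-reaction force that respects the symmetries of the background and drives the orbit through the resonance. For sufficiently small mass ratio, capture is asymptotically certain below an inclination proportional to $|q|^{1/2}$, and above it we give an explicit lower bound for the captured fraction. The scaling of the required mass ratio is sharp, and the effect is absent in Kerr. We verify the geometric hypotheses for the Manko–Novikov metric, at small eccentricity, for all but finitely many spins. During the plateau, eccentricity is converted into inclination according to a law that does not contain $q$.

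## I. Introduction

Space-based interferometers such as LISA are expected to follow compact bodies of mass $\mu$ through many thousands of orbits around central objects of mass $M\gg\mu$. These signals carry the multipole moments of the central object [1], and so they can test whether it is a Kerr black hole.

Lukes-Gerakopoulos, Apostolatos and Contopoulos [2,3] proposed a qualitative form of this test. A deformation of the Kerr metric generally replaces resonant tori by chains of islands, inside which the ratio of two orbital frequencies is constant. They located such islands numerically in the Manko–Novikov (MN) metric [4,5]. They also showed that an inspiral crossing them displays a transient plateau in that ratio.

The effect has since been studied in waveforms [6], in tidal fields [7], and with various models of dissipation [8–10]. Long trapping episodes have appeared in numerical inspirals [8], and resonances were found to excite the eccentricity of spherical orbits in a deformed metric [11]. On the analytical side, van de Meent [12] derived conditions for a sustained resonance under the self-force in Kerr. Pan, Yang, Bernard and Bonga [13] constructed the resonant Hamiltonian of a generic deformation of size $q$ and estimated the crossing time as $|q|^{1/2}M^2/\mu$. They argued that adiabatic capture is unlikely for a generic deformation, because the two frequencies diverge during an inspiral.

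We show that capture does occur, and that it gives a plateau of duration $O(M^2/\mu)$ which does not shrink with $q$. What decides capture is whether the islands grow. The 2/3-chain is born on the equatorial orbit, and it grows as the inspiral carries it to higher inclination.

The mechanism is familiar elsewhere. The model Hamiltonian of Sec. III A and the calculation of capture probabilities from areas are due to Yoder, Henrard, and Borderies and Goldreich [14]. Sridhar and Touma [15] used a moving resonance to lift stars out of a galactic disc. A 3:2 parametric resonance of nearly geodesic motion was studied in [16], and the averaging methods are classical [17]. Our contribution is to show that the mechanism operates in EMRIs, to control the full dissipative equations over a radiation-reaction time, and to verify the required conditions in a vacuum spacetime.

Section II describes the geodesics and Sec. III the islands. In Sec. IV we state and prove the capture theorem. Section V gives its observable consequences and Sec. VI our conclusions. The Appendices contain the two explicit computations. We use geometric units with $M=1$ and write $\eta=\mu/M$.

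## II. The perturbed Kerr metric

### A. Description of the spacetime

We consider metrics of the form

$$
ds^2=-f(dt-\omega\, d\phi)^2+\frac{\rho^2}{f}d\phi^2+W\left(\frac{dx^2}{x^2-1}+\frac{dy^2}{1-y^2}\right).\tag{1}
$$

The metric depends smoothly on $x$, $y$ and a parameter $q$, and it is even in $y$. At $q=0$ it is the Kerr metric with $r=1+x\sqrt{1-a^2}$ and $y=\cos\theta$. We take $|a|<1$, with $a<0$ describing retrograde orbits. The general theorem uses no field equations.

Our example is the MN vacuum metric, written out in Sec. II of [3]. Its quadrupole moment is $-(a^2+q)$. It is analytic in $a$ and $q$, and $q$ enters only through exponentials whose exponents are polynomials in $q$ that vanish at $q=0$ and have algebraic coefficients. Its $q$-derivative at $q=0$ is therefore algebraic in $(a,x,y)$.

### B. Geodesics near the equatorial plane

Let $c=(E,L)$ be the specific energy and axial angular momentum. With $d\lambda$ equal to the proper time element divided by $W$, timelike geodesics are the zero-energy orbits of

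$$
\mathcal H=\tfrac12(x^2-1)p_x^2+\tfrac12(1-y^2)p_y^2+V,\qquad
V=\frac W2\left[1-\frac{E^2}{f}+\frac{f(L-\omega E)^2}{\rho^2}\right].\tag{2}
$$

For Kerr, $\lambda$ is Mino time and the motion separates [18]. Put $u=1/r$, $X=L-aE$ and $A=L^2+a^2(1-E^2)$, and let $Q$ be the Carter constant. Then

$$
\begin{aligned}
(du/d\lambda)^2&=E^2-1+2u-(Q+A)u^2+2(Q+X^2)u^3-a^2Qu^4,\\
(dy/d\lambda)^2&=Q-(Q+A)y^2+a^2(1-E^2)y^4 .
\end{aligned}\tag{3}
$$

Let $(J_r,s)$ and $(J,s_\theta)$ be the Kerr action-angle variables of these two oscillations. We put $s=0$ at periapsis and $s_\theta=0$ at an equatorial crossing. The frequencies are $\Upsilon_r$ and $\Upsilon_\theta$, and the rotation number is $\nu=\Upsilon_r/\Upsilon_\theta$. Near the equator $Q\simeq2\Upsilon_\theta J$ and $J\simeq\Upsilon_\theta\iota^2/2$, where the inclination $\iota$ is the amplitude of the oscillation in $\theta$.

Define

$$
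\vartheta=\tfrac32s-s_\theta,\qquad \zeta=\sqrt{2J}\,(\cos\vartheta,\sin\vartheta).
$$

The variable $\zeta$ is regular at the equatorial orbit. We solve $\mathcal H=0$ for $J_r$ and use $s$ as time. The geodesics then obey $d\vartheta/ds=\partial_JH$ and $dJ/ds=-\partial_\vartheta H$, with

$$
H=J_r+\tfrac32J=H_0(J,c)+qH_1(\zeta,s,c;q).\tag{4}
$$

This function is smooth, even in $\zeta$, and $4\pi$-periodic in $s$. A bar will denote the average over $s$. We define the detuning $D$ and the twist $b$ by

$$
D=\partial_JH_0=\tfrac32-\nu^{-1},\qquad b=\partial_JD .
$$

At $q=0$ we have $H_1=-V_1/\Upsilon_r$, where $V_1=\partial_qV|_{q=0}$. The resonant potential $U=\bar H_1|_{q=0}$ is $\pi$-periodic in $\vartheta$, and it is even in $\vartheta$ by time reversal. Inserting $y^2=(J/\Upsilon_\theta)[1-\cos(3s-2\vartheta)]+O(J^2)$ gives

$$
U=U_0(c)+J\,[h(c)+g(c)\cos2\vartheta]+O(J^2),\tag{5}
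$$

where

$$
g=\frac{w_3}{4\Upsilon_r\Upsilon_\theta},\qquad
w_3=\frac1\pi\int_0^{2\pi}w\cos3s\,ds,\qquad w=\partial_y^2V_1\big|_{y=0}.\tag{6}
$$

The integral is taken along the equatorial Kerr orbit.

## III. The 2/3-resonance in MN compared to Kerr

### A. The theoretical basis

Let $c_*$ belong to a stable, bound, equatorial Kerr orbit with $\nu=2/3$ and eccentricity $e>0$. A star denotes a value at $(J,c)=(0,c_*)$. Suppose that $b_*>0$ and $g_*\ne0$. Set $\vartheta_*=0$ if $qg_*<0$ and $\vartheta_*=\pi/2$ otherwise, and define

$$
\epsilon=|qg_*|,\qquad \varphi=\vartheta-\vartheta_*,\qquad 
\mathcal J=\frac{b_*J}{\epsilon},\qquad \sigma=-\frac{D(0,c)+qh_*}{\epsilon}.
$$

When $J$ and $c-c_*$ are $O(\epsilon)$, we have $\bar H-\bar H|_{J=0}=(\epsilon^2/b_*)[\mathcal K+O(\epsilon)]$, with

$$
\mathcal K=\tfrac12\mathcal J^2-\sigma\mathcal J-\mathcal J\cos2\varphi .\tag{7}
$$

For $\sigma<-1$ all level curves of $\mathcal K$ surround the origin. For $\sigma>-1$ there are two islands, centered on nondegenerate minima at $\mathcal J=\sigma+1$ and $\varphi=0,\pi$. Let $S$ be their total area, and let $S_{\rm out}$ be the area enclosed by their outer boundary, both measured with $d\mathcal J\,d\varphi$.

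For $-1<\sigma\le1$ the boundary is the figure eight $\mathcal J=2(\sigma+\cos2\varphi)$, and $S=S_{\rm out}$ increases from $0$ to $4\pi$. For $\sigma\ge1$ the boundaries are

$$
\mathcal J=\sigma+\cos2\varphi\pm2|\cos\varphi|\sqrt{\sigma-\sin^2\varphi}.
$$

Hence

$$
S=16\int_0^1\!\sqrt{\sigma-t^2}\,dt,\qquad S_{\rm out}=2\pi\sigma+\tfrac12S .\tag{8}
$$

Both areas increase with $\sigma$. For $Z>0$, define $\sigma_1$ by $S_{\rm out}(\sigma_1)=2\pi Z$, and put

$$
\mathcal P(Z)=\frac{S(\sigma_1)}{2\pi Z}.\tag{9}
$$

Thus $\mathcal P=1$ for $Z\le2$, and $\mathcal P\sim8/(\pi\sqrt Z)$ for large $Z$.

### B. The islands of the MN metric

The twist $b_*$ is a property of Kerr alone, while $g_*$ depends on the deformation. Appendices A and B prove the following.

**Proposition.**

1. For every $|a|<1$ we have $b_*>0$ when $e$ is small enough. For $a=0$ this holds for all $0<e<1$.
2. For the MN metric, $g_*=g_3(a)e^3+O(e^4)$. Here $g_3(0)\simeq3.46\times10^{-4}$, and $g_3$ has at most finitely many zeros in $(-1,1)$. For $a=0$, $g_*$ has at most finitely many zeros in $0<e<1$.

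## IV. Inspiraling orbits

### A. The locked inspiral

We model radiation reaction by an acceleration of order $\eta$, orthogonal to the four-velocity. It is assumed to be a smooth function of position, velocity, $q$ and $\eta$, invariant under time translation, axial rotation and equatorial reflection. It may have both dissipative and conservative parts. The equations of motion become

$$
\frac{d\zeta}{ds}=X_H+\eta F(\zeta,s,c),\qquad \frac{dc}{ds}=\eta\,G(\zeta,s,c).\tag{10}
$$

Here $X_H$ is the Hamiltonian vector field, $F$ is odd in $\zeta$, and $G$ is even.

An even smooth function of $\zeta$ is a smooth function of $(J,\vartheta)$ up to $J=0$. This applies to $H_1$, to $G$, and to the components $F_J=O(J)$ and $F_\vartheta$ of $F$.

Let $\bar G_0$ be $\bar G$ at $q=\eta=0$. It gives the averaged rates of change of $E$ and $L$ in Kerr. Our only further assumption on the force is

$$
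v=-(\nabla_cD\cdot\bar G_0)_*>0 .\tag{11}
$$

This says that $\nu$ decreases as the equatorial inspiral passes through $2/3$. An inspiral arriving from $\nu>2/3$ necessarily has $v\ge0$, so (11) only excludes a tangency. For small $e$, it holds whenever circular orbits lose energy (Appendix A).

Let $J=j(c)$ be the resonant torus, defined by $D(j,c)=0$. The *locked path* $c^0(\tau)$ is the solution of

$$
\frac{dc^0}{d\tau}=\bar G_0\big(j(c^0),\vartheta_*,c^0\big),\qquad c^0(0)=c_* .\tag{12}
$$

Initially $dj/d\tau=v/b_*>0$, so the path moves away from the equator.

Let $T_*$ be the first positive time at which $b$ or $\partial_\vartheta^2U(j,\vartheta_*,c^0)$ vanishes, or at which the resonant torus ceases to be regular. Regular means stable and bound, with $J$, $J_r$ and $L$ nonzero. By (5), $T_*>0$. Neither $c^0$ nor $T_*$ depends on $|q|$.

We now specify a set $\mathcal D$ of orbits approaching the resonance, with polar action up to $J_1$. Choose $c_q=c_*+O(q)$ with $\sigma(c_q)=0$. At $s=0$ we require that:

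- $c\in c_q+J_1\mathcal B$, where $\mathcal B$ is a fixed square placed far enough upstream that $\sigma\le-2$ for these $c$;
- $\zeta$ lies inside the level curve of $\mathcal K$ that encloses the area $2\pi J_1$ in the $\zeta$-plane.

No islands exist at these values of $c$. Far upstream, the second condition reduces to $J\le J_1$. Volumes are measured with $d^2\zeta\,d^2c$.

**Theorem.** Suppose that $b_*>0$, $g_*\neq0$ and $v>0$. Fix the sign of $q$ and positive numbers $C_0$, $N$, $\delta$ and $T<T_*$. Let $q$, $\eta$ and $J_1$ tend to zero with $|q|\le C_0J_1$.

**(a)** Suppose that $\eta/(|q|J_1)\to0$ and $\eta\ge J_1^N$. Then $\mathcal D$ eventually contains a subset of relative volume at least

$$
(1-\delta)\,\mathcal P(b_*J_1/\epsilon)
$$

whose orbits are locked: $\vartheta$ stays in an interval of length less than $\pi$ throughout $CJ_1\le\eta s\le T$, for a constant $C$. Uniformly on this subset and for $0\le\eta s\le T$,

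$$
c-c^0(\eta s)\to0,\qquad J-j\big(c^0(\eta s)\big)\to0 .
$$

**(b)** Suppose that $|q|J_1/\eta\to0$, which includes $q=0$. Then there are a constant $C$ and a neighborhood of $c_*$ in which no orbit with $0<J\le J_1$ keeps $\vartheta$ in an interval of length $\pi$ for an $s$-interval longer than $C\eta^{-1/2}$.

The exponent $N$ is arbitrary, so (a) allows $J_1=|q|^\alpha$ for any $0<\alpha\le1$.

For (a), we first show that orbits inside the islands remain there. We then trace these orbits backwards into $\mathcal D$. This avoids any analysis of the separatrix crossing itself.

### B. The adiabatic invariant

We need the following form of the averaging theorem [17].

**Lemma.** Let $\xi$ be a canonical pair and $Y\in\mathbb R^2$. Suppose that

$$
\frac{d\xi}{ds}=\kappa\,(X_K+\beta\Phi),\qquad\frac{dY}{ds}=\kappa\beta\,\Gamma,\tag{13}
$$

where $K$, $\Phi$ and $\Gamma$ are periodic in $s$, with uniformly bounded derivatives of each order. Let $\kappa,\beta\to0$ with $\beta\ge\kappa^n$ for a fixed $n$.

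Suppose that closed level curves of $\bar K(\cdot,Y)$ fill an annulus $I_-\le I\le I_+$, on which $|\nabla_\xi\bar K|$ is bounded below. Here $2\pi I$ is the enclosed area, and we set $I=I_-$ in the hole. Let $\Lambda$ be a Lipschitz constant of $(\bar\Phi,\bar\Gamma)$ with respect to $\xi$.

Then, on bounded intervals of $t=\kappa\beta s$ and in either direction of time,

$$
I(t)\le\max\{I(0),I_-\}\,e^{C\Lambda|t|}+O(\kappa+\beta),\tag{14}
$$

as long as the right side is less than $I_+$. If the curves shrink to a uniformly nondegenerate minimum, then $C$ is independent of $I_-$.

*Proof.* Perform $n+1$ canonical averaging steps in $s$, treating $Y$ as a parameter. They change $\xi$ by $O(\kappa)$. They replace $K$ by an $s$-independent function $K'=\bar K+O(\kappa)$, with remainder $O(\kappa^{n+1})=O(\kappa\beta)$. This remainder and the $Y$-dependence of the transformations change $\Phi$ and $\Gamma$ by $O(\kappa)$.

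The action $I'$ of $K'$ therefore satisfies

$$
dI'/dt=\mathcal R+O(\kappa),\qquad \mathcal R=\nabla I'\cdot(\Phi,\Gamma),
$$

where the gradient is taken in $(\xi,Y)$. Let $\langle\cdot\rangle$ be the time average along a level curve. On the annulus we can write

$$
\mathcal R=\langle\bar{\mathcal R}\rangle+\partial_su_1+X_{K'}u_2 ,
$$

with $u_1$ periodic in $s$, with $u_2$ independent of $s$, and with both bounded together with their derivatives. Then $\hat I=I'-\kappa\beta u_1-\beta u_2$ differs from $I$ by $O(\kappa+\beta)$, and

$$
d\hat I/dt=\langle\nabla I\cdot(\bar\Phi,\bar\Gamma)\rangle+O(\kappa+\beta).
$$

Now $\langle\nabla_\xi I\rangle=0$, because the level curve is a closed orbit. Also $\langle\nabla_YI\rangle=0$, by differentiating the enclosed area with respect to $Y$. We may therefore subtract any $\xi$-independent vector from $(\bar\Phi,\bar\Gamma)$, and this bounds the average by $C\Lambda I$.

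Near a nondegenerate minimum, both $|\nabla I|$ and the distance to the minimum are $O(\sqrt I)$. The bound is then uniform in $I_-$. Gronwall's inequality, applied from the last entry into the annulus, gives (14). ∎

We use two scalings of (10).

**The entrance scaling.** Put

$$
\zeta=\sqrt{J_1}\,\xi,\qquad c=c_q+J_1Y,\qquad\kappa=b_*J_1,\qquad\beta=\frac{\eta}{b_*J_1^2},\qquad Z=\frac{b_*J_1}{\epsilon}.
$$

Then (13) holds with $K=(H-H|_{J=0})/(b_*J_1^2)$, and

$$
\bar K=Z^{-2}\mathcal K+O(J_1),\qquad\Phi=O(J_1),\qquad\bar\Gamma=\bar G_{0*}+O(J_1).\tag{15}
$$

The assumptions of (a) give $\beta\to0$ and $\beta\ge\kappa^n$ for some $n$. Moreover $\Lambda=O(J_1)$, so the action can increase only by $o(1)$. While $\xi$ is bounded,

$$
Y(t)=Y(0)+t\,\bar G_{0*}+o(1),\tag{16}
$$

and $\sigma/Z$ increases at the rate $v/b_*$, up to $o(1)$.

**The island scaling.** Take a reference point $c_k$ for which $j_k=j(c_k)$ is at least a fixed multiple of $J_1$ and $\epsilon/j_k$ is small. Put

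$$
\kappa=\sqrt{\epsilon j_k},\qquad P=\frac{J-j(c)}{\kappa},\qquad Y=\frac{c-c_k}{j_k},\qquad\beta=\frac{\eta}{j_k\kappa}.
$$

Write $H_1-H_1|_{J=0}=Jh_1$ and $\mathcal T=F_J-\nabla j\cdot G$. On the strip $|\varphi|<\pi/2$, Eq. (10) takes exactly the form (13) for the pair $(\vartheta,P)$, with

$$
\begin{aligned}
K&=\frac{H_0(J,c)-H_0(j,c)+qJh_1}{\kappa^2}-\frac{\eta}{\kappa^2}\int_{\vartheta_*}^{\vartheta}\mathcal T|_{J=j}\,d\vartheta',\\
\Phi_\vartheta&=j_kF_\vartheta,\qquad \Phi_P=j_k\,\frac{\mathcal T-\mathcal T|_{J=j}}{\kappa},\qquad\Gamma=G .
\end{aligned}\tag{17}
$$

The other island is the mirror image of this one.

Since $\partial_JH_0(j,c)=0$, all these functions have bounded derivatives, and $\Lambda=O(j_k)$. Both $\eta/\kappa^2$ and $\beta$ tend to zero, uniformly in $j_k$. Also $\beta\ge\kappa^{2N+1}$, because $\eta\ge J_1^N$ and $\kappa=O(|q|^{1/2})$.

If $c-c_*=O(j_k)$, then up to a function of $Y$ alone,

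$$
\bar K=\tfrac12b_*P^2-\frac{j}{j_k}\cos2\varphi+O\!\left(\sqrt{\epsilon/j_k}+j_k+\eta/\kappa^2\right).\tag{18}
$$

For $j=j_k$, the two islands of this pendulum have total area $16\sqrt{\epsilon j_k/b_*}$ in the $\zeta$-plane, in agreement with (8).

### C. Orbits inside the islands

By passing to subsequences, we may assume that $Z$ has either a finite positive limit or the limit $\infty$. We call the *core* of an island the region inside the level curve that encloses the fraction $1-\delta$ of its area. For finite $Z$ we use the level curves of (7), and for $Z\to\infty$ those of (18).

Consider an orbit in a core, with $c-c_*=O(J_1)$ and with $S_{\rm out}(\sigma)$ comparable to $Z$.

*First stage.* This stage is needed only for finite $Z$. We apply the Lemma in the entrance scaling. Since $S$ increases, level curves enclosing slightly more area than the initial core remain regular and inside the island. The orbit therefore stays in its island until $\sigma$ reaches any fixed large value $\sigma_2$.

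At that moment $j\simeq\epsilon\sigma_2/b_*$. In the island scaling, the action of the orbit is $O(\sigma_2^{-1/2})$. For large $\sigma_2$ it therefore lies in a core of (18), and $\epsilon/j$ is small.

*Second stage.* Let $j_0$ be the present value of $j$. Divide the subsequent motion into windows in which $j$ grows from $j_k=2^kj_0$ to $2j_k$, and stop at a small fixed value $j_{\max}$.

The averaged rate of change of $j$ with respect to $\eta s$ is $v/b_*+O(j_k)$. Each window therefore has bounded length in $t$, and $c-c_*=O(j_k)$ holds by induction.

Equation (17) shows that $\kappa^2K$, regarded as a function of $(J,\vartheta,s,c)$, is the same in all windows. On passing to the next window the action is thus multiplied by exactly $2^{-1/2}$, because $\kappa$ grows by $\sqrt2$. Let $I_k$ be the action at the start of window $k$. The Lemma gives

$$
I_{k+1}\le2^{-1/2}\left[\max\{I_k,I_-\}e^{Cj_k}+o(1)\right]\le\tfrac34\max\{I_k,I_-\}.\tag{19}
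$$

The $o(1)$ is uniform in $k$. We choose $j_{\max}$, independently of $I_-$, so small that the second inequality holds. We also require that the factor $e^{Cj_{\max}}$ cannot take an orbit from the core to the curve enclosing the fraction $1-\delta/2$ of the island. The orbit then stays in its island throughout every window.

Before $j$ reaches any fixed positive value, the number of completed windows tends to infinity. Since $I_-$ is arbitrary, the scaled action at that value of $j$ tends to zero.

*Third stage.* We use one more window, with $j_k$ of order $j_{\max}$, and extend it to $\eta s=T$. While $c$ stays near the locked path, we have, up to a function of $Y$,

$$
\bar K=\tfrac12b(c)P^2+\frac{q}{\epsilon j_k}\,U(j(c),\vartheta,c)+o(1).
$$

By the definition of $T_*$, this has a nondegenerate minimum within $o(1)$ of $(P,\vartheta)=(0,\vartheta_*)$. The Lemma keeps the action $o(1)$.

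Consequently $J-j(c)\to0$ and $\varphi\to0$ whenever $\eta s$ is bounded away from zero. The variables $\zeta$ and $c$ change by $o(1)$ during one period in $s$. Integrating the second equation of (10) therefore gives

$$
c(\tau)=c_*+\int_0^\tau\bar G_0\big(j(c),\vartheta_*,c\big)\,d\tau'+o(1),\qquad\tau=\eta s .
$$

Gronwall's inequality yields $c-c^0\to0$. In particular, $c$ never leaves the neighborhood of the path in which we have been working. Thus all orbits in the cores have the properties stated in (a).

### D. The captured fraction

We return to the entrance scaling and divide $\mathcal B$ into small squares $\mathcal B'$. If these are small enough, depending on $\delta$ and $C_0$, each has a bounded time $t_1$ such that

$$
1-3\delta\le\frac{S_{\rm out}(\sigma)}{2\pi Z}\le1-2\delta\qquad\text{for }Y\in\mathcal B'+t_1\bar G_{0*}.\tag{20}
$$

Remove from this translated square a border of relative area $\delta$. Consider all states at time $t_1$ for which $Y$ lies in the remainder and $\zeta$ lies in a core. These states are locked, by Sec. IV C. By (8) and (20), the two cores have total area

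$$
[1-O(\delta)]\,\frac{\epsilon}{b_*}\,S(\sigma_1).
$$

Now follow these states backwards to $t=0$. Since $S_{\rm out}$ increases with $\sigma$, the level curves with action between $1-\delta$ and $1-\delta/2$ lie outside the islands at all earlier times. They are uniformly regular. This remains true as $Z\to\infty$, when they become circles separated from the resonant circle.

By the Lemma, the orbits stay inside these curves. By (16), they arrive at $Y(0)\in\mathcal B'$. Hence they all come from $\mathcal D$.

The divergence of the vector field (10) is $O(\eta)$, and the elapsed time is $s=O(J_1/\eta)$. Volumes therefore change by a factor $1+O(J_1)$. The part of $\mathcal D$ above $\mathcal B'$ has $\zeta$-area $2\pi J_1$, so its locked fraction is at least

$$
[1-O(\delta)]\,\frac{\epsilon\,S(\sigma_1)}{2\pi b_*J_1}=[1-O(\delta)]\,\mathcal P(Z).
$$

Summing over the squares and renaming $\delta$ proves (a). ∎

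### E. Fast inspirals

Under the assumptions of (b), we have $|q|=o(\sqrt\eta)$. Consider an $s$-interval of length $C\eta^{-1/2}$, and measure $s$ from its start.

Since $dJ/ds=O((|q|+\eta)J)$, the change of $J$ is $o(\sqrt\eta)$. The change of $c$ is $\eta s\,\bar G_0+o(\sqrt\eta)$, with $\bar G_0$ evaluated at $J=0$ and the initial $c$. Hence

$$
D=D_0-v'\eta s+o(\sqrt\eta),
$$

where $D_0$ is the initial detuning and $v'\ge v/2$ for $c$ near $c_*$. Using $d\vartheta/ds=D+O(|q|+\eta)$, we obtain

$$
\vartheta=\vartheta_0+D_0s-\tfrac12v'\eta s^2+o(1).
$$

Whatever $D_0$ is, the range of this function is at least $v'C^2/8-o(1)$. For large $C$ this exceeds $\pi$, which proves (b). ∎

In exact Kerr, Eq. (10) also gives $J\le J(0)e^{C\eta s}$. An orbit of low inclination thus remains in the domain of (b) throughout its passage, and it cannot lock.

## V. Observational imprints

Let $N_r$ and $N_\theta$ be the numbers of radial and polar cycles between any two instants of the locked motion. Confinement of $\vartheta$ means that

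$$
|3N_r-2N_\theta|<1 .\tag{21}
$$

This is a plateau at $2/3$, and it extends over a number of cycles of order $1/\eta$.

During the plateau the evolution follows (12). It is determined by the Kerr fluxes of $E$ and $L$ on the resonant geodesic of phase $\vartheta_*$. The rate of change of the Carter constant is not needed, because the resonance condition fixes $Q$.

The locked path becomes explicit when the initial eccentricity $e_0$ is small. Assume $g_3(a)\ne0$, and that circular orbits lose energy.

Along the path $\partial_JH_0=0$, so $H_0=J_r+\frac32J$ changes at the rate $\nabla_cH_0\cdot\bar G_0$. This rate vanishes at the circular equatorial orbit (Appendix A), whereas $dj/d\tau$ does not. During the time $O(e_0^2)$ in which $J$ grows to order $e_0^2$, the sum $J_r+\frac32J$ therefore changes by only $o(e_0^2)$.

The lowest-order term of $U$ that depends on $\vartheta$ is a nonzero multiple of $J_r^{3/2}J\cos2\vartheta$. All other such terms contain the same factor $J_r^{3/2}J$ and are relatively $O(e_0^2)$. The twist remains positive by continuity. Thus $T_*$ is the time at which the eccentricity is exhausted.

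Put $\Delta=r^2-2r+a^2$, evaluated at the resonant radius. To leading order $J_r=\Upsilon_rr^2e^2/(2\Delta)$. The inclination, and the time $t_{\rm pl}$ spent on the plateau, are then

$$
\iota^2=\frac49\,\frac{r^2}{\Delta}\,(e_0^2-e^2),\qquad
t_{\rm pl}=\frac{\hat b\,\iota^2}{|d\ln\nu/dt|_{\rm circ}} .\tag{22}
$$

Here $\hat b=A\,\partial_Q\ln\nu$ is given by (A2), and the denominator is the rate on the circular equatorial inspiral. The second relation follows from $Q\simeq A\iota^2$ and the constancy of $\nu$. Neither relation contains $q$.

Since $b_*=3\hat b/\Upsilon_\theta$ to leading order, capture is asymptotically certain below the inclination $\iota_c$, where

$$
\iota_c^2=\frac{4|qg_*|}{3\hat b}.\tag{23}
$$

Among orbits with inclinations up to $\iota_1\gg\iota_c$, the captured fraction is asymptotically at least $4\sqrt2\,\iota_c/(\pi\iota_1)$.

For the nonrotating MN metric we have $r=54/5$ and $\hat b=6055/4608$, so

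$$
\iota^2=\tfrac6{11}(e_0^2-e^2),\qquad\iota_c\simeq0.019\,\sqrt{|q|e_0^3}.
$$

To indicate the scales, we insert the quadrupole approximation $dr/dt=-64\eta/(5r^3)$ [19]. The full plateau then lasts

$$
t_{\rm pl}\simeq1.2\times10^3\,e_0^2\,\frac{M^2}{\mu}.
$$

The drift term in (17) is small compared with the restoring term when $\eta\ll0.03\,|q|e_0^3\iota_1^2$. For $q=1$, $e_0=0.3$ and $\iota_1=0.1$, these formulas suggest that about five percent of the orbits lock when $\eta\ll8\times10^{-6}$. For $M=10^6M_\odot$ and $\eta=10^{-6}$, the plateau would last more than a decade.

These figures extrapolate the asymptotic formulas and are not rigorous bounds. For comparison, the crossing computed in [3], with $a=0.9$, $q=0.95$ and $\eta=8\times10^{-5}$, lasts about two days for the same central mass.

## VI. Conclusions

We have shown that the plateau of [2,3] can last for a finite fraction of the inspiral, however weak the deformation, provided the mass ratio is small enough. Eccentric orbits of low inclination are captured when $\eta\ll|q|J_1$. They pass through when $\eta\gg|q|J_1$, and in particular they always pass through in Kerr. Captured orbits keep the frequency ratio $2/3$ while exchanging eccentricity for inclination along a path independent of $|q|$. Adiabatic capture therefore occurs even though the two frequencies diverge during the inspiral.

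The result has three limitations. It treats radiation reaction as a smooth force on phase space, which has not been derived from the field equations for a non-Kerr source. It is asymptotic, and it does not cover the limit $\eta\to0$ at fixed $q$ or the motion after $T_*$. Finally, we have not located the possible exceptional spins of the MN metric; for any given spin and eccentricity, the condition $g_*\ne0$ is decided by the single integral (6).

## Appendix A: Computation of the twist

Consider an oscillator with

$$
\dot\xi^2=p_0+p_1\xi-(\Upsilon^2-p_2)\xi^2+p_3\xi^3+p_4\xi^4 .
$$

To first order in $p_0$, $p_1$ and $p_2$, its frequency shift is [20]

$$
\frac{\delta\Upsilon}{\Upsilon}=-\frac{p_2}{2\Upsilon^2}-\frac{3p_1p_3}{4\Upsilon^4}-p_0\left(\frac{3p_4}{4\Upsilon^4}+\frac{15p_3^2}{16\Upsilon^6}\right).\tag{A1}
$$

On circular equatorial orbits, $\Upsilon_\theta^2=A$ and $\Upsilon_r^2=A-6X^2u$. With $m=a\sqrt u$, the standard epicyclic frequencies give

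$$
1-\nu^2=\frac{6u(1-m)^2}{1-4mu+3m^2u}.
$$

The resonance is therefore located at

$$
u=5/\Pi,\qquad a^2=m^2\Pi/5,\qquad\Pi=54-88m+39m^2 .
$$

We have $(m^2\Pi)'=12m(1-m)(9-13m)$, and $m^2\Pi>5$ at $m=0.51$. Hence $m$ is an analytic algebraic function of $a\in(-1,1)$, with $m<0.51$.

We apply (A1) to the two equations (3), using $\Upsilon_r^2=4A/9$. For the radial motion $p_3u/\Upsilon_r^2=5/12$ and $p_4=0$, and the $Q$-derivative of the quartic is $-u^2+2u^3-a^2u^4$. This gives

$$
A\,\partial_Q\ln\Upsilon_r=\frac{3(989-3994u+3389a^2u^2)}{1024},\qquad
A\,\partial_Q\ln\Upsilon_\theta=\frac12-\frac{3a^2(1-E^2)}{4A}.
$$

Their difference is

$$
\hat b=\frac{5\,(3633-10802m+7329m^2)}{256\,\Pi}+\frac{3a^2(1-E^2)}{4A}.\tag{A2}
$$

The quadratic in the numerator decreases for $m\le0.51$, and at $m=0.51$ it exceeds $30$. Thus $\hat b>0$, and $b_*>0$ for small $e$.

For $a=0$ and any eccentricity, put $z=2u$ and $\ell=4/(L^2+Q)$. In terms of the angle in the orbital plane, the radial equation is

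$$
z'^2=\mathcal C(z)=z^3-z^2+\ell(z+E^2-1).
$$

Let $\varpi^2=\sqrt{1-3\ell}$ and $z_0=(1-\varpi^2)/3$. The classical formula for the period of the cubic oscillator gives

$$
\frac1\nu=\frac1\varpi\,{}_2F_1\!\left(\tfrac16,\tfrac56;1;\varsigma\right),\qquad\varsigma=\frac{27\,\mathcal C(z_0)}{4\varpi^6}.\tag{A3}
$$

Increasing $\ell$ at fixed $E$ lowers $\varpi$. It also raises $\mathcal C(z_0)$, because

$$
\partial_\ell\,\mathcal C(z_0)=\frac{\mathcal C(z_0)+z_0^2(1-z_0)}{\ell}>0 .
$$

The hypergeometric series has positive coefficients, so $\partial_Q\nu>0$. This proves part 1 of the Proposition. At $\varsigma=0$, Eq. (A3) gives $\hat b=65/64+1375/4608=6055/4608$, in agreement with (A2).

Finally, on a circular equatorial orbit $\mathcal H$ is stationary with respect to $(x,y,p_x,p_y)$. A force preserving $\mathcal H=0$ therefore moves $c$ along the circular sequence $J_r=J=0$. This gives $\nabla_cH_0\cdot\bar G_0=0$ there.

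Energy loss increases $u$ along this sequence. The sign of $\nu-2/3$ is that of $5-54u+88au^{3/2}-39a^2u^2$, whose $u$-derivative at the resonance is $-6(1-m)(9-13m)<0$. This proves (11) for small $e$.

## Appendix B: Computation of the resonant coefficient

For $a=0$ the MN functions [3,4] reduce to

$$
\omega=0,\qquad f=f_0e^{2q\psi},\qquad\rho^2=(x^2-1)(1-y^2),\qquad W=r^2e^{2q(\gamma_1-\psi)+O(q^2)} .
$$

Here $r=x+1$ and $f_0=1-2/r$. With $R^2=x^2+y^2-1$,

$$
\psi=\frac{3x^2y^2-R^2}{2R^5},\qquad\gamma_1=-2+\frac{2x}R-\frac{2xy^2}{R^3}+2x\psi .
$$

Equation (2) gives

$$
V_1=r^2(\gamma_1-\psi)-\frac{E^2r^2}{f_0}(\gamma_1-2\psi)+\frac{L^2\gamma_1}{1-y^2}.
$$

With $n=\sqrt{x^2-1}=r\sqrt{f_0}$, the expansions through order $y^2$ are

$$
\psi=-\frac1{2n^3}+\frac{3(2x^2+1)}{4n^5}y^2,\qquad
\gamma_1=-2+\frac{2x}n-\frac x{n^3}+\frac{9x}{2n^5}y^2 .
$$

Therefore

$$
\begin{aligned}
\frac w2=-2L^2+f_0^{-5/2}\Big[&\tfrac3{32}(3-5f_0-7f_0^2+9f_0^3)+\tfrac38E^2(1+2f_0-3f_0^2)\\
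&+\tfrac1{64}L^2(9-35f_0+90f_0^2+90f_0^3-35f_0^4+9f_0^5)\Big].
\end{aligned}\tag{B1}
$$

The resonant circular orbit has $z_0=5/27$, $f_0=22/27$, $E^2=968/1053$ and $L^2=972/65$. For nearby orbits, write $z=z_0+\xi$, so that $\xi''=-\varpi^2\xi+\frac32\xi^2$ with $\varpi^2\to4/9$.

Let $\alpha=z_0e+O(e^2)$ be the amplitude of $\cos s$ in $\xi$. To leading order, the amplitudes of $\cos2s$ and $\cos3s$ are $-9\alpha^2/16$ and $243\alpha^3/1024$. Thus

$$
w_3=\alpha^3\left(\frac{243}{1024}\,\partial_z-\frac9{32}\,\partial_z^2+\frac1{24}\,\partial_z^3\right)w+O(e^4).\tag{B2}
$$

Since $f_0=1-z$, the operator in parentheses sends $f_0^{\,p}$ to

$$
-\frac{p\,(32p^2+80p+9)}{768}\,f_0^{\,p-3}
$$

at $f_0=22/27$. For $p=k-5/2$ this equals $-d_kf_0^{\,k-11/2}/1536$, where

$$
(d_0,\dots,d_5)=(-45,\ 117,\ 23,\ 57,\ 603,\ 2045).
$$

Replacing $f_0^k$ by $d_kf_0^k$ in the square bracket of (B1), its three terms become

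$$
-\frac{321517}{7776}+\frac{2936065}{85293}-\frac{45}{64}\cdot\frac{972}{65}\cdot\frac{728498285}{14348907}\simeq-540.74 .
$$

It follows that

$$
w_3\simeq\frac{540.74}{768}\,f_0^{-11/2}z_0^3\,e^3\simeq0.01379\,e^3,\qquad
g_*=\frac{3w_3}{8L^2}\simeq3.46\times10^{-4}\,e^3 .
$$

For general spin, the same expansion of the equatorial orbit gives $g_*=g_3(a)e^3+O(e^4)$. The coefficient $g_3$ is algebraic in the circular-orbit parameters and in the first three derivatives of $w$. By Sec. II A and Appendix A, it is therefore an algebraic function of $a$, analytic on $(-1,1)$. Since $g_3(0)\ne0$, it has only finitely many zeros.

For $a=0$, the resonant orbits form the analytic curve $\varpi=\frac23\,{}_2F_1(\frac16,\frac56;1;\varsigma)$. Along it the minimum of $z$ decreases with $\varsigma$. This minimum reaches zero, corresponding to $e=1$, at some $\varsigma<1$. Up to that point $z<2/3$ on the orbit, and (B1) is analytic for $z<1$. Hence $w_3$ is analytic in $\sqrt\varsigma$ on the closed interval and is not identically zero, so it has finitely many zeros. This completes the proof of the Proposition. ∎
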